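# Ross's conjecture for multi-server queues: false in general, true for exponential service

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a fluctuating Poisson arrival rate always cause at least as much delay as a constant rate with the same mean? Ross conjectured this in 1978 for one server, and Rolski proved it in 1981. We settle the question for several servers. For every $c\ge2$ the answer is no: for a suitable two-point service distribution, a small sinusoidal modulation strictly reduces the mean wait in the first-come first-served $M/G/c$ queue. For exponential service the answer is yes, for every arrival-rate function with a long-run mean, and the same holds for losses in finite buffers. This follows from a stronger fact: the transient costs are convex functionals of the whole arrival-rate function.

## 1. Introduction

Consider a first-come first-served (FCFS) queue with $c$ identical servers and i.i.d. service times. Arrivals are Poisson with a deterministic or random intensity $\lambda(t)$ of long-run mean $\bar\lambda$, independent of the service times. By *Ross's conjecture* we mean the assertion that the mean waiting time is at least what it would be at the constant rate $\bar\lambda$.

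### Previous results

- **One server.** Ross [1] posed the conjecture for $c=1$. Rolski [2] proved it for general service and stationary ergodic intensities; see also Heyman [3]. The single-server waiting time is a convex function of the interarrival and service times. This property fails for several servers (Weber [4]).
- **Several servers, numerical evidence.** Green, Kolesar and Svoronos [5] studied the conjecture for $M_t/M/c$ with sinusoidal input. They confirmed it numerically and observed that delay increases with nonstationarity.
- **Several servers, special intensities.** Chang, Chao and Pinedo [6] proved queue-length and blocking comparisons for exponential queues with concave service rates, for a special class of doubly stochastic inputs. Later comparisons based on directional convexity [7, 8] impose dependence conditions on the intensity and do not cover general periodic rates.
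- **Constant rates.** Stationary queue length and loss rate are convex in a *constant* arrival rate for $M/M/c$ [9, 10] and for the Erlang loss system [11], respectively.
- **Ross's second conjecture.** This compares two speeds of modulation, and was recently disproved by Shmalo [12]. His examples have one server, so they obey Rolski's lower bound.

To my knowledge, the comparison with constant input had been neither proved nor disproved for $c\ge2$ and general intensities, even for exponential service.

### New results

**Theorem 1 (general service).** For every $c\ge2$ there are a service distribution on two positive values, with mean less than $c$, and constants $\omega,\kappa>0$ with the following property. The long-run mean waiting time $w_\varepsilon$ of the FCFS $c$-server queue with arrival rate $1+\varepsilon\cos\omega t$ satisfies
$$w_\varepsilon=w_0-\kappa\varepsilon^2+o(\varepsilon^2)\qquad(\varepsilon\downarrow0).$$
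There are also counterexamples with a smooth, compactly supported service density and a stationary finite-state Markov-modulated Poisson input.

For the positive results, let $N_t$ be a birth–death process with capacity $K\in\{1,2,\dots,\infty\}$. Customers arrive at rate $\lambda(t)$ and are lost if $N_t=K$. In state $n$ departures occur at rate $\mu_n$. We assume
$$\mu_0=0<\mu_1,\qquad \delta_n:=\mu_{n+1}-\mu_n\ \text{ is nonnegative and nonincreasing for }0\le n<K. \tag{1}$$
This covers $M_t/M/c$ and $M_t/M/c/K$, where $\mu_n=\mu\min(n,c)$. It also allows abandonment at an individual rate at most $\mu$. Throughout, $f$ is a nonnegative, nondecreasing, convex function on the nonnegative integers.

**Theorem 2 (convexity).** Assume (1), and fix $T$ and the initial state. The following are convex functionals of the nonnegative function $\lambda\in L^1[0,T]$:

1. $\mathbb E f(N_T)$, if $K=\infty$;
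2. the expected number of customers lost in $[0,T]$, if $K<\infty$.

Let $\Gamma(T)=\int_0^T\mathbb Ef(N_t)\,dt$ if $K=\infty$. If $K<\infty$, let $\Gamma(T)$ be the expected number of losses in $[0,T]$. Write $\Lambda(T)=\int_0^T\lambda(t)\,dt$.

**Theorem 3 (exponential service).** Assume (1). Let $\lambda\ge0$ be locally integrable with $\Lambda(T)/T\to\bar\lambda\in(0,\infty)$. Suppose the chain with constant arrival rate $\bar\lambda$ has a stationary law $\pi$. Then, from any initial state,
$$\liminf_{T\to\infty}\frac{\Gamma(T)}T\ \ge\ \begin{cases}\sum_n\pi_nf(n),&K=\infty,\\ \bar\lambda\,\pi_K,&K<\infty.\end{cases}$$
The same holds for an exogenous random intensity with $\Lambda(T)/T\to\bar\lambda$ almost surely.

Moreover, let $h$ be bounded with long-run mean zero, and start the queue empty. Under the rate $\bar\lambda+\varepsilon h\ge0$, the quantity $\limsup_T\Gamma(T)/T$ is convex and nondecreasing in the amplitude $\varepsilon\ge0$.

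Taking $f(n)=(n-c)^+$ and applying Little's law gives Ross's conjecture for $M_t/M/c$. Taking $K=c$ shows that Erlang's loss formula at the mean rate is a lower bound on the fraction of customers lost, whatever the demand profile.

### Method

A related argument is the one by which Savla and Frazzoli [13] bound the throughput of a server whose speed depends on its utilization history. They show that no closed cycle of operation beats the best equilibrium, using the fact that a cycle can be rotated and rearranged at no cost. They then close an arbitrary long trajectory into a cycle at negligible cost. Section 3 is presented in the same two steps.

Their cycle inequality is proved by cutting and splicing, which needs a one-dimensional state. Our state is a probability distribution. We instead average over all rotations of the cycle and use convexity, as in the single-server arguments of Rolski [2] and Hajek [14]. Theorem 2 supplies the convexity that was missing. Its proof uses the commutation relation for birth–death processes studied by Chafaï and Joulin [15], and at second order by Cloez and Delplancke [16].

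Section 4 shows that the cycle inequality fails for general service. It is independent of Sections 2 and 3.

## 2. Proof of Theorem 2

We may assume that $f$ has bounded increments, since any admissible $f$ is an increasing limit of such functions. We may also assume that $(\mu_n)$ is bounded. Indeed, $\min(\mu_n,M)$ satisfies (1), and we can let $M\to\infty$ by dominated convergence, because $N_t$ is at most $N_0$ plus the number of arrivals.

Define
$$Ag(n)=g(n+1)-g(n)\quad(n<K),\qquad Ag(K)=0,$$
$$L_tg(n)=\lambda(t)Ag(n)+\mu_n\big(g(n-1)-g(n)\big).$$
These are bounded operators on the space of sequences of at most linear growth. The linear differential equations below therefore have unique absolutely continuous solutions, which depend smoothly on $\lambda\in L^1$. Let $P_{s,t}g(n)=\mathbb E[g(N_t)\mid N_s=n]$. When $K=\infty$, all terms referring to $K$ are omitted.

**Step 1: commutation.** Direct calculation gives
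$$AL_tg(n)=(L_t-\delta_n)Ag(n)\qquad(n<K). \tag{2}$$
Thus $s\mapsto AP_{s,t}g$ solves the backward equation with killing rate $\delta_n$ and boundary value $0$ at $K$. By the Feynman–Kac formula,
$$AP_{s,t}g(n)=\mathbb E\big[Z_{s,t}\,Ag(N_t)\mid N_s=n\big]. \tag{3}$$
Here $Z_{s,t}=\exp(-\int_s^t\delta_{N_r}dr)$ if $N$ stays below $K$ on $[s,t]$, and $Z_{s,t}=0$ otherwise.

**Step 2: the cost of one more arrival.** Let $v_t(n)$ be the cost-to-go. It solves
$$-\dot v_t=L_tv_t+\lambda(t)\mathbf 1_K,$$
with $v_T=f$ if $K=\infty$ and $v_T=0$ if $K<\infty$. Put
$$u_t=Av_t+\mathbf 1_K,\qquad y_t=Au_t.$$
For $n<K$ we have $L_t\mathbf 1_K(n)=\lambda(t)A\mathbf 1_K(n)$, so (2) gives
$$-\dot u_t(n)=(L_t-\delta_n)u_t(n)\qquad(n<K). \tag{4}$$
If $K=\infty$, then $u_T=Af\ge0$, and hence $u_t\ge0$. If $K<\infty$, then $u_T=\mathbf 1_K$ and $u_t(K)=1$, so Feynman–Kac gives $0\le u_t\le1$. In both cases $y_T\ge0$, since $y_T$ equals $A^2f$ or $\mathbf 1_{K-1}$.

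Taking differences in (4) yields
$$-\dot y_t(n)=(L_t-2\delta_n)y_t(n)+r_t(n)\qquad(n<K), \tag{5}$$
where
$$r_t(n)=(\delta_n-\delta_{n+1})\,u_t(n+1)\qquad(n\le K-2),$$
$$r_t(K-1)=(\mu_{K-1}+2\delta_{K-1})\big(1-u_t(K-1)\big)+\delta_{K-1}u_t(K-1).$$
The first formula follows from (2) and the identity
$$\delta_{n+1}u(n+1)-\delta_nu(n)=\delta_ny(n)-(\delta_n-\delta_{n+1})u(n+1).$$
The second follows from (4), using $y_t(K-1)=1-u_t(K-1)$ and $y_t(K)=0$. By (1) and the bounds on $u$, we have $r_t\ge0$. Set $r_t(K)=0$.

**Step 3: the second variation.** Replace $\lambda$ by $\lambda+\theta h$, and let primes denote derivatives in $\theta$ at $0$. Then
$$-\dot v'_t=L_tv'_t+h(t)u_t,\qquad -\dot v''_t=L_tv''_t+2h(t)Av'_t,\qquad v'_T=v''_T=0.$$
Let $J=v_0(N_0)$ be the functional in the theorem. Duhamel's formula and (3) give
$$J''=2\iint_{0<s<t<T}h(s)h(t)\,\mathbb E\big[Z_{s,t}\,y_t(N_t)\big]\,ds\,dt=2\int_0^Th(t)\,\mathbb E\big[X_t\,y_t(N_t)\big]\,dt, \tag{6}$$
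where $X_t=\int_0^th(s)Z_{s,t}\,ds$.

The process $X$ is bounded by $\|h\|_1$ and starts at $0$. While $N_t<K$ it satisfies
$$\dot X_t=h(t)-\delta_{N_t}X_t,$$
and while $N_t=K$ it is held at $0$. Like the server state in [13], it is a leaky integral of the input.

Apply Dynkin's formula to $X_t^2\,y_t(N_t)$. Resetting $X$ at $K$ adds no term, because $y_t(K)=0$. By (5), the terms containing $\delta$ cancel, leaving
$$\mathbb E\big[X_T^2y_T(N_T)\big]=\int_0^T\mathbb E\big[2h(t)X_ty_t(N_t)-X_t^2r_t(N_t)\big]\,dt.$$
Combining this with (6),
$$J''=\mathbb E\big[X_T^2\,y_T(N_T)\big]+\int_0^T\mathbb E\big[X_t^2\,r_t(N_t)\big]\,dt\ \ge\ 0 .$$
This holds at every interior point of every segment of nonnegative rate functions, so $J$ is convex. ∎

## 3. Proof of Theorem 3

By monotone approximation, it suffices to prove the lower bound when $f$ has bounded increments.

Fix a window length $\ell$. Let $\Gamma_\ell(\nu)$ be the cost on $[0,\ell]$ of an initially empty system with rate function $\nu$. This functional is continuous on the nonnegative cone of $L^1[0,\ell]$, and convex by Theorem 2. For some constant $M_\ell$,
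$$0\le\Gamma_\ell(\nu)\le M_\ell\Big(1+\int_0^\ell\nu\Big).\tag{7}$$

**No cycle beats the constant rate.** Let $\nu$ be $T$-periodic with mean $\bar\nu$. The average of its rotations $\nu(s+\cdot)$ over $0\le s\le T$ is the constant function $\bar\nu$. Jensen's inequality gives
$$\frac1T\int_0^T\Gamma_\ell\big(\nu(s+\cdot)\big)\,ds\ \ge\ \Gamma_\ell(\bar\nu). \tag{8}$$

**Closing a trajectory into a cycle.** Birth–death processes with ordered initial states can be coupled to stay ordered. The actual cost incurred in $[s,s+\ell]$ is therefore at least $\Gamma_\ell(\lambda(s+\cdot))$. Integrating over $s$,
$$\ell\,\Gamma(T)\ge\int_0^{T-\ell}\Gamma_\ell\big(\lambda(s+\cdot)\big)\,ds .$$
Let $\nu$ be the $T$-periodic extension of $\lambda|_{[0,T)}$. The last integral differs from the integral in (8) only by the windows with $T-\ell<s\le T$. By (7), these contribute at most
$$\ell M_\ell\big(1+\Lambda(T)-\Lambda(T-\ell)+\Lambda(\ell)\big)=o(T).$$
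Since $\bar\nu=\Lambda(T)/T\to\bar\lambda$, we obtain
$$\liminf_{T\to\infty}\Gamma(T)/T\ \ge\ \Gamma_\ell(\bar\lambda)/\ell .$$
Now let $\ell\to\infty$. The law of the constant-rate chain converges to $\pi$, so Fatou's lemma gives the stated bound. For a random intensity, condition on its path and apply Fatou's lemma again.

Finally, under the rate $\bar\lambda+\varepsilon h$, each $\Gamma(T)/T$ is convex in $\varepsilon$ by Theorem 2, and so is its upper limit. At $\varepsilon=0$ this upper limit equals the stationary cost, because the initially empty chain is stochastically dominated by $\pi$. By the bound just proved, $\varepsilon=0$ is a minimum. A convex function is nondecreasing to the right of a minimum. ∎

## 4. Proof of Theorem 1

Let service times equal $a$ with probability $1-p$ and $b$ with probability $p$. Write $w(a,b)$ for the stationary mean wait under unit-rate Poisson arrivals. It is defined on
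$$\mathcal S=\{(a,b)\in[0,\infty)^2:(1-p)a+pb<c\}.$$

We show that the response to a sinusoidal modulation and the second derivatives of $w$ are governed by the same coefficients. Consequently, Ross's conjecture would force $w$ to be convex along the segment considered in Section 4.4. We then show that it is not.

### 4.1 The waiting time as a piecewise linear function

Number customers backwards in time. Customer $0$ arrives at $t_0=0$ and customer $i$ at $t_i=-(\tau_1+\dots+\tau_i)$, where the gaps $\tau_i$ are i.i.d. exponential with mean one. Each customer has an independent type, which determines its service time $S_i\in\{a,b\}$.

For fixed types, let $F_n(z)$, with $z=(t_0,\dots,t_n,a,b)$, be the wait of customer $0$ when all customers with index above $n$ are deleted. It is computed by the Kiefer–Wolfowitz recursion [17]. Keep a list of the $c$ times at which the servers become free, initially all $-\infty$. For $i=n,\dots,0$, remove the smallest entry $x$, start customer $i$ at $\max(x,t_i)$, and insert its completion time.

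The ordered workload vector is nondecreasing in the initial workloads and the service times, and nonincreasing in the gaps. Hence $Y_n:=F_n-F_{n-1}$ satisfies $0\le Y_n\le n\max(a,b)$. The backward construction of the stationary queue [17, 18] gives
$$w(a,b)=\sum_{n\ge1}\mathbb E\,Y_n(z).$$

Every finite entry of the list has the form $t_j+ka+lb$, and different entries have different indices $j$. Each comparison in the recursion therefore tests the sign of one of the $O(n^4)$ linear forms
$$H(z)=t_i-t_j-ka-lb,\qquad 0\le i<j\le n,\quad k,l\in\mathbb Z,\quad |k|,|l|\le n. \tag{9}$$
Thus $Y_n$ is continuous, and linear on each cell cut out by these forms. It is Lipschitz in the maximum norm with constant $O(n)$.

Near a point at which exactly one form $H$ vanishes,
$$Y_n=\text{a linear function}+\Delta_H\max(H,0), \tag{10}$$
where $\Delta_H$ is locally constant. Since $\partial F_n/\partial t_j\in\{0,1\}$ for $j\ge1$, we have $|\Delta_H|\le2$.

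### 4.2 The remote past has little influence

**Lemma 4.** Fix $(a,b)\in\mathcal S$. There are $\eta>0$, $C<\infty$, $\gamma<1$ and events $E_n$, determined by the gaps and types, with these properties.

1. Outside $E_n$, we have $Y_n=0$ in every system whose gaps are at least $(1-\eta)\tau_i$ and whose service times lie in $[0,S_i+\eta]$.
2. For each $1\le j\le n$, $E_n$ is contained in an event $E_n^j$ that does not depend on $\tau_j$ and has probability at most $C\gamma^n$.

*Proof.* Choose $\eta$ with $\mathbb ES_i+\eta<c(1-\eta)$. Consider the reference system with gaps $(1-\eta)\tau_i$ and service times $S_i+\eta\le B:=\max(a,b)+\eta$. Start it empty just before customer $n$ arrives. Let $E_n$ be the event that none of the customers $n-1,\dots,0$ finds it empty.

A customer who finds the reference system empty also finds each dominated system empty, with or without customer $n$. This proves the first assertion.

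Let $E_n^j$ be the same event with $\tau_j$ replaced by $0$. By monotonicity, $E_n\subset E_n^j$.

The workload vectors seen by successive arrivals form a Markov chain, and the coordinates of each vector differ by at most $B$. Let $U$ be the sum of the coordinates, and $U'$ its value one step later. Always $U'\le U+B$. If $U>u_0>cB$, every coordinate exceeds $u_0/c-B$, so
$$U'-U\le S+\eta-c\min\big((1-\eta)\tau,\ u_0/c-B\big).$$
For large $u_0$, the right side is a bounded random variable with negative mean. Hence there are $\theta>0$ and $\gamma_0<1$ such that $\mathbb Ee^{\theta U'}\le\gamma_0e^{\theta U}$ from every state with $U>u_0$. From every state with $U\le u_0$, we have $\mathbb P(U'=0)\ge q$ for some fixed $q>0$.

Put $V=M+e^{\theta U}$, with $M$ so large that $(1-q)(M+e^{\theta(u_0+B)})\le(1-q/2)M$. Then from every state,
$$\mathbb E[V';\,U'>0]\le\gamma V,\qquad \gamma=\max\Big(1-\frac q2,\ \frac{M+\gamma_0}{M+1}\Big)<1.$$
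A step with zero gap multiplies $V$ by at most $e^{\theta B}$. Therefore $\mathbb P(E_n^j)\le(M+1)e^{\theta B}\gamma^{n-1}$. ∎

By the lemma, the series for $w$ converges locally uniformly, so $w$ is finite and continuous on $\mathcal S$. Also, $t_i-t_j=\tau_{i+1}+\dots+\tau_j$, and $\tau_j$ has density at most one. Hence, for all real $d$ and all $x>0$,
$$\mathbb P\big(E_n,\ |t_i-t_j-d|\le x\big)\le 2C\gamma^nx . \tag{11}$$

### 4.3 Two second derivatives with the same coefficients

For the rate $1+\varepsilon\cos\omega t$ we have $\Lambda(t)=t+(\varepsilon/\omega)\sin\omega t$. Write $\Lambda^{-1}(x)=x+g_\varepsilon(\omega x)$. The function $g_\varepsilon$ is odd and $2\pi$-periodic, and
$$g_\varepsilon(\phi)=-(\varepsilon/\omega)\sin\phi+O(\varepsilon^2)$$
uniformly in $\phi$.

The arrival times are the images under $\Lambda^{-1}$ of the points $x$ of a unit-rate Poisson process. The phases $\omega x \bmod 2\pi$ form an ergodic random walk with uniform stationary law. Seen from a typical customer, the arrival times are therefore, up to a common translation,
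$$t_i+g_\varepsilon(\Theta+\omega t_i),$$
where $\Theta$ is uniform on $[0,2\pi)$ and independent of the gaps and types.

For $\varepsilon\le\eta$ the new gaps are at least $(1-\eta)\tau_i$, so Lemma 4 applies. The mean wait $w_{\varepsilon,\omega}(a,b)$ is $\sum_n\mathbb EY_n$ evaluated at these times. The reference system empties infinitely often, so the initial workload is forgotten. By the ergodic theorem, $w_{\varepsilon,\omega}(a,b)$ is also the almost sure long-run average wait.

For a direction $(\alpha,\beta)\in\mathbb R^2$, put
$$D_\varepsilon(a,b)=w(a+\varepsilon\alpha,b+\varepsilon\beta)+w(a-\varepsilon\alpha,b-\varepsilon\beta)-2w(a,b).$$

**Proposition 5.** We have $D_\varepsilon=O(\varepsilon^2)$ locally uniformly in the interior of $\mathcal S$. At an interior point with $a/b$ irrational, there are real numbers $(\kappa_{kl})_{k,l\in\mathbb Z}$ with $\sum|\kappa_{kl}|(1+k^2+l^2)<\infty$ such that, for all $(\alpha,\beta)$ and all $\omega>0$,
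$$\lim_{\varepsilon\downarrow0}\frac{D_\varepsilon(a,b)}{\varepsilon^2}=\sum_{k,l}\kappa_{kl}\,(k\alpha+l\beta)^2, \tag{12}$$
$$\lim_{\varepsilon\downarrow0}\frac{w_{\varepsilon,\omega}(a,b)-w(a,b)}{\varepsilon^2}=\frac1{2\omega^2}\sum_{k,l}\kappa_{kl}\big(1-\cos(k\omega a+l\omega b)\big). \tag{13}$$

*Proof.* Consider two kinds of displacement $\zeta$ of the point $z$:

- (S) $\zeta=\pm\varepsilon(0,\dots,0,\alpha,\beta)$;
- (A) $\zeta=\big(g_\varepsilon(\Theta+\omega t_0),\dots,g_\varepsilon(\Theta+\omega t_n),0,0\big)$.

In both cases $\zeta=\varepsilon\xi+O(\varepsilon^2)$ in the maximum norm, with $\xi$ bounded and continuous in $z$. Almost surely $Y_n$ is differentiable at $z$. Put
$$R_n=Y_n(z+\zeta)-Y_n(z)-\nabla Y_n(z)\cdot\zeta .$$
In case (S), the linear terms for the two signs cancel in $D_\varepsilon$. In case (A), the linear term has mean zero, because $\Theta$ is independent of $z$ and the types, and $g_\varepsilon$ has mean zero. So only $\sum_n\mathbb ER_n$ matters.

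*A summable bound.* Here $C$ denotes constants independent of $n$ and of small $\varepsilon$. We have $|R_n|\le Cn\varepsilon$. By Lemma 4, $R_n=0$ outside $E_n$. Also $R_n=0$ unless some form (9) changes sign between $z$ and $z+\zeta$, which forces $|H(z)|\le Cn\varepsilon$. Summing (11) over the forms gives
$$\mathbb E|R_n|\le Cn^6\gamma^n\varepsilon^2. \tag{14}$$
The same events $E_n$ work for all nearby $(a,b)$, which proves the first assertion. By (14), we may compute the limits (12) and (13) separately for each $n$.

*The limit for fixed $n$.* Since $a/b$ is irrational, distinct forms define distinct hyperplanes in the space of gaps. The event that two forms are both $O(\varepsilon)$ therefore has probability $O(\varepsilon^2)$, and contributes $O(\varepsilon^3)$ to $\mathbb ER_n$. Outside this event at most one form $H$ changes sign. If it does, (10) gives
$$R_n=\Delta_H\,|H(z+\zeta)|.$$
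Let $d=ka+lb$. Both displacements preserve the order of arrivals, so forms with $d\le0$ do not change sign when $\varepsilon$ is small.

Fix a form $H$ with $d>0$. Condition on the types, on $\Theta$, and on all gaps except $\tau_j$. The form vanishes when $\tau_j$ equals
$$\tau_j^0=d-\tau_{i+1}-\dots-\tau_{j-1}.$$
Almost surely $\tau_j^0\ne0$ and no other form vanishes at this point. Evaluate $\Delta_H$ and $\xi$ there, and let $\rho_H=e^{-\tau_j^0}\mathbf 1\{\tau_j^0>0\}$ be the density of $\tau_j$ there.

Substitute $\tau_j=\tau_j^0+\varepsilon s$. Only a bounded range of $s$ contributes, and on that range
$$H(z)=\varepsilon s,\qquad H(z+\zeta)=\varepsilon\big(s+H(\xi)+o(1)\big).$$
In the limit, the sign changes when $s$ lies between $0$ and $-H(\xi)$. The integral of $|s+H(\xi)|$ over this interval is $H(\xi)^2/2$. Dominated convergence gives
$$\lim_{\varepsilon\downarrow0}\varepsilon^{-2}\,\mathbb ER_n=\frac12\sum_{H:\,d>0}\mathbb E\big[\rho_H\Delta_H\,H(\xi)^2\big]. \tag{15}$$

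In case (S), $H(\xi)^2=(k\alpha+l\beta)^2$. In case (A),
$$H(\xi)=-\omega^{-1}\big(\sin(\Theta+\omega t_i)-\sin(\Theta+\omega t_j)\big),\qquad t_i-t_j=d.$$
The mean of $H(\xi)^2$ over $\Theta$ is then $\omega^{-2}(1-\cos\omega d)$. The factor $\rho_H\Delta_H$ depends neither on $\Theta$ nor on the displacement.

*The coefficients.* If $ka+lb>0$, define $\kappa_{kl}$ as the sum of $\mathbb E[\rho_H\Delta_H]$ over all $n$ and all forms (9) with the given $(k,l)$. Otherwise put $\kappa_{kl}=0$.

Outside $E_n^j$, the function $Y_n$ vanishes for every positive value of $\tau_j$, so $\rho_H\Delta_H=0$. Thus $|\mathbb E[\rho_H\Delta_H]|\le C\gamma^n$, and
$$\sum_{k,l}|\kappa_{kl}|(1+k^2+l^2)\le C\sum_n n^6\gamma^n<\infty.$$
Summing (15) over $n$, and over both signs in case (S), proves (12) and (13). ∎

### 4.4 The mean wait is not convex in the service times

We choose short jobs that need more than $c-1$ servers, and rare long jobs that each occupy one server. Either class alone causes little delay. Together they cause a large backlog.

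**Lemma 6.** Let $c\ge2$. For an integer $m$, put
$$p=m^{-3/2},\qquad a_*=c-\tfrac14,\qquad b_*=2m(4c-1),\qquad \varphi(s)=w\big((1-s)a_*,\,sb_*\big).$$
If $m$ is large enough, $\varphi$ is defined and continuous on $[0,1]$ but is not convex.

*Proof.* Since $pb_*\to0$, both endpoints of the segment lie in $\mathcal S$ for large $m$, and hence so does the whole segment. We show that $\varphi(0)$ and $\varphi(1)$ stay bounded as $m\to\infty$, while an intermediate value diverges.

*At $s=0$.* By monotonicity, $\varphi(0)\le w(a_*,a_*)$. This is the mean wait in a stable $M/D/c$ queue that does not depend on $m$.

*At $s=1$.* Jobs of size zero delay nobody, and the jobs of size $b_*$ leave in their order of arrival. Let $A_j$ be the age of the $j$th most recent job of size $b_*$ before customer $0$, and put $A_0=0$. The wait of customer $0$ is $\sup_{k\ge0}(kb_*-A_{kc})$. Using $\mathbb P(\mathrm{Poisson}(x)\ge j)\le(ex/j)^j$, we get
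$$\varphi(1)\le\sum_{k\ge1}kb_*\,\mathbb P(A_{kc}<kb_*)\le b_*\sum_{k\ge1}k\Big(\frac{epb_*}c\Big)^{kc}=O(m^{1-c/2})=O(1).$$

*At $s_0=1/(4c-1)$.* Here $a=c-\frac12$ and $b=2m\ge a$. With probability $p(1-p)^{n-1}$, the most recent long job before customer $0$ is customer $n$. Suppose this happens with $n\le m$. Let $\sigma\ge t_n$ be the time at which customer $n$ starts service. Let $W$ be the start time of customer $0$, which is also its wait.

By FCFS, the $n$ customers $n-1,\dots,0$ all start in $[\sigma,W]$. If $W<\sigma+b$, they use only the other $c-1$ servers. One server then starts at least $n/(c-1)$ of them, so
$$W-\sigma\ge a\Big(\frac n{c-1}-1\Big).$$
If $W\ge\sigma+b$, the same inequality holds, because $a/(c-1)\le\frac32$ and $b\ge2n$.

The types are independent of the gaps, $\mathbb Et_n=-n$, and $\frac a{c-1}-1=\frac1{2(c-1)}$. Therefore
$$\varphi(s_0)\ge\sum_{n=1}^mp(1-p)^{n-1}\Big(\frac n{2(c-1)}-a\Big)\ge\frac{(1-pm)\,pm^2}{4(c-1)}-c .$$
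Since $pm\to0$ and $pm^2=\sqrt m$, this tends to infinity. ∎

### 4.5 Choosing the frequency

Fix $m$ as in Lemma 6. By continuity and the first assertion of Proposition 5, every point of $(0,1)$ has a neighbourhood on which $\varphi(s)+Cs^2$ is convex and $\varphi(s)-Cs^2$ is concave, for some $C$. Hence $\varphi$ has a locally Lipschitz derivative on $(0,1)$.

Since $\varphi$ is continuous on $[0,1]$ and not convex, $\varphi''<0$ on a set of positive measure. Choose an irrational $s$ in this set, and put
$$(a,b)=\big((1-s)a_*,\,sb_*\big),\qquad(\alpha,\beta)=(-a_*,b_*).$$
Then $a/b$ is irrational, and (12) gives
$$\sum_{k,l}\kappa_{kl}(k\alpha+l\beta)^2=\varphi''(s)<0 .$$

Define a continuous function on the torus $(\mathbb R/2\pi\mathbb Z)^2$ by
$$\Psi(x,y)=\sum_{k,l}\kappa_{kl}\big(1-\cos(kx+ly)\big).$$
By dominated convergence, $\Psi(r\alpha,r\beta)/r^2\to\varphi''(s)/2<0$ as $r\to0$. So $\Psi$ is negative on a nonempty open set.

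Because $a/b$ is irrational, Kronecker's theorem shows that $\{(\omega a,\omega b):\omega>0\}$ is dense in the torus. Choose $\omega$ with $\Psi(\omega a,\omega b)<0$. By (13), the first assertion of Theorem 1 holds with
$$\kappa=-\frac{\Psi(\omega a,\omega b)}{2\omega^2}>0 .$$

### 4.6 Smooth service and Markov modulation

Fix $0<\varepsilon\le\eta$ with $w_{\varepsilon,\omega}(a,b)<w(a,b)$.

Add to each service time an independent random variable with a smooth density supported in $[0,x]$, where $x\le\eta$. With or without modulation, $Y_n$ changes by at most $2nx$, and it still vanishes outside $E_n$. Both mean waits therefore change by $O(x)$, so the strict inequality persists for small $x$.

Next we replace the sinusoid by a cyclic Markov chain, a device also used in [12]. For $r\ge2$, let $\Phi^r$ be the stationary chain on $r$ equally spaced points of the circle that advances by $2\pi/r$ at rate $r\omega/(2\pi)$. The intensity $1+\varepsilon\cos\Phi^r_t$ has mean one. As $r\to\infty$ it converges in law, locally uniformly, to the sinusoid with a uniform random phase.

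A typical customer sees the law of the intensity weighted by its value at time $0$, and this weighting preserves the convergence. Given the intensity, the earlier arrival times can be represented as $\Lambda^{-1}(t_i)$. Each $\mathbb EY_n$ converges, because $Y_n$ is bounded and continuous. All these intensities are at most $1+\varepsilon$, so Lemma 4 bounds the tail of the series uniformly in $r$.

The mean wait therefore converges to that of the sinusoidal system, and the strict inequality holds for large $r$. This completes the proof of Theorem 1. ∎

## 5. Scope

The counterexample is an existence result. The service times lie on the explicit segment of Lemma 6, but the proof does not identify the point or the frequency, and the gain may be very small. It also leaves open which non-exponential service laws satisfy the multi-server inequality for every input.
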